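\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Locally Repairable Codes with Unequal or Overlapping
Repair Groups over Small Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $[n,k,d]$ code with all-symbol $(r,\delta)$-locality is optimal if
$d$ attains the Singleton-type bound. Song, Dau, Yuen and Li found four
parameter regions in which optimal codes exist, and constructed them
over fields of size $\binom{n}{k-1}$. Two of the regions have since been
handled over fields of linear size. In the other two, the best general
constructions use fields of size about $(n/r)^r$ or more. This paper
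gives explicit constructions whose exponent depends on neither $r$ nor
$k$. First, for $\delta=2$, whenever an optimal linear code with disjoint
repair groups exists over some field, we construct one with the same
groups over $\F_{q^2}$, where $q=O(n)$ for fixed $r$ and $q=n^{O(1)}$ in
general. Next, for every fixed $\delta$, we obtain alphabets of
polynomial size throughout both remaining regions, except at the largest
value of $\lceil k/r\rceil$ allowed in each. Here we use array codes with
at most $2(\delta-1)$ field elements per node. The main tool is a way to
lengthen a repair group of a Tamo--Barg type code without increasing the
bound on the number of zeros of a codeword.
\end{abstract}

\section{Introduction}

A distributed storage system spreads a file over many unreliable nodes
and relies on an erasure code to survive their failures. With an MDS code
of dimension $k$, rebuilding even one node requires reading $k$ others.
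\emph{Locally repairable codes} (LRCs) avoid this cost by placing each
node in a small group that can repair a few failures on its own.

Following Gopalan \emph{et al.}~\cite{Gopalan} and Prakash
\emph{et al.}~\cite{Prakash}, a \emph{repair group} is a set of at most
$r+\delta-1$ coordinates on which the code has minimum distance at least
$\delta$. An \emph{$(r,\delta)_a$ code} is one in which every coordinate
lies in a repair group. If it has length $n$ and dimension $k$, its
minimum distance satisfies
\begin{equation}\label{eq:bound}
d\le n-k+1-\left(\left\lceil k/r\right\rceil-1\right)(\delta-1),
\end{equation}
and the code is called \emph{optimal} when equality holds.

The cost of encoding and repair grows with the alphabet, so one wants
optimal codes over small fields. Such codes are well understood when
$r+\delta-1$ divides $n$. For other lengths the groups must have unequal
sizes or must overlap, and this is the situation studied here. Throughout
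the paper $k>r\ge1$, $\delta\ge2$, and
\begin{equation}\label{eq:par}
\begin{aligned}
N&=r+\delta-1, & h&=\lceil k/r\rceil, & a&=hr-k,\\
 &             & t&=\lceil n/N\rceil, & b&=tN-n.
\end{aligned}
\end{equation}
Thus $h\ge2$, $0\le a<r$ and $0\le b<N$.

\subsection{Related Work}

Song, Dau, Yuen and Li \cite{Song} proved that optimal linear codes
require $t\ge h$, and that they do not exist if $b>a$ and $h>2a+1$. They
also constructed optimal codes over every field of size at least
$\binom{n}{k-1}$ in four regions, which for $t\ge h$ read
\begin{align}
&b=0,\label{eq:R1}\\
&0<b\le a,\label{eq:R2}\\
&b<t\ \text{ and }\ h\le a+1,\label{eq:R3}\\
&2b\le t\ \text{ and }\ h\le 2a+1.\label{eq:R4}
\end{align}
(In their notation, $u=h-1$, $v=r-a$, $w=t-1$ and $m=N-b$.) For
$n\ge2N^2$ this decides existence completely. Their Theorem~14 gives the
same field size for every feasible family of disjoint repair groups.

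Shorter codes were studied in
\cite{WangZhang,Westerback,Pollanen,Khabbazian,Cai}. For $\delta=2$,
Khabbazian \cite{Khabbazian} showed that existence is equivalent to an
extremal problem on multigraphs. The fields in these works are large, for
example $2^{tr}$ in \cite{WangZhang} and $O(n^d)$ in \cite{Khabbazian}.
P\"oll\"anen \emph{et al.} \cite{Pollanen} conjectured that fields of
polynomial size suffice for the codes arising from the matroid
construction of \cite{Westerback}.

Tamo and Barg \cite{TamoBarg} treated \eqref{eq:R1} over fields of linear
size, and shortening their codes treats \eqref{eq:R2}
\cite{ZehYaakobi,Kolosov}. Shortening stops at $b=a$, because each deleted
coordinate uses up one of $a$ spare dimensions. When $b>a$, the distance
guaranteed in \cite{Kolosov} is below \eqref{eq:bound}. Some special
families with $N\nmid n$ are also known over small fields, for instance
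in \cite{Luo}.

For $b>a$, the best general bound that we know of comes from maximally
recoverable codes. Mart\'inez-Pe\~nas and Kschischang \cite{MPK} replaced
the Gabidulin codes of \cite{Silberstein} by linearized Reed--Solomon
codes \cite{MP}, and obtained field size about $t^r$ for arbitrary
disjoint groups. Treating two groups that share a node as one local code
gives the exponent $2r-1$ in region \eqref{eq:R4}. Gopi and Guruswami
\cite{GopiGuruswami} lower the exponent for equal groups when there are
fewer than $r$ global parities.

\subsection{Main Results}

An \emph{array code with sub-packetization $\ell$} stores $\ell$ field
elements per node, and $\ell=1$ gives an ordinary linear code. Below, $q$
is any odd prime power larger than $4n+8N$ that satisfies one congruence
condition. It can be chosen with $q=O(n)$ for fixed $r$ and $\delta$, and
with $q=n^{O(1)}$ uniformly in all parameters (Lemma~\ref{lem:q}). Assume
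$t\ge h$. We prove the following.

(i) Let $\delta=2$. If an optimal linear code with disjoint repair groups
exists over some field, then an optimal linear code with the same groups
exists over $\F_{q^2}$. For general $\delta$, the same holds with an array
code with $\ell=\delta-1$ over $\F_{q^{2(\delta-1)}}$
(Theorem~\ref{thm:disjoint}).

(ii) The conclusions of (i) hold whenever
\begin{equation}\label{eq:new1}
b\le t\ \text{ and }\ h\le a.
\end{equation}
If moreover $h(\delta-1)\le a$, there is an optimal linear code over
$\F_{q^{2(\delta-1)}}$ (Theorem~\ref{thm:par}).

(iii) There is an optimal array code with $\ell=2(\delta-1)$ over
$\F_{q^{2(\delta-1)}}$ whenever
\begin{equation}\label{eq:new2}
2b\le t\ \text{ and }\ h\le 2a
\end{equation}
(Theorem~\ref{thm:overlap}). This includes parameters for which the
groups of an optimal linear code are forced to overlap.

(iv) Let $n\ge2N^2$ and $h\ne2a+1$. If an optimal linear code exists over
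some field, then an optimal array code exists over an alphabet of size
$n^{O(\delta^2)}$ (Theorem~\ref{thm:long}).

Conditions \eqref{eq:new1} and \eqref{eq:new2} cover \eqref{eq:R3} and
\eqref{eq:R4} except for the largest value of $h$. We do not prove the
strongest statement one could hope for, that every optimal code can be
replaced by a \emph{linear} one over a field of polynomial size.
Section~\ref{sec:end} lists what is missing.

The idea is easiest to see for $\delta=2$. We start from groups that are
too short, and lengthen some of them. Let $f$ be the message polynomial,
with coefficients in $\F_{q^2}$, and let $\omega\neq0$ satisfy
$\omega^q=-\omega$. We replace one symbol $f(x)$ of a group by the two
symbols
\begin{equation}\label{eq:idea}
f(x)+\omega f(-x)\qquad\text{and}\qquad \omega f(-x).
\end{equation}
The local parity check survives, and now involves both symbols. The number
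of zero symbols is still at most $\deg f$, since the new symbols are
coordinates of a linearized Reed--Solomon code.

The bound on zeros is from \cite{LamLeroy,MP}, and its invariance under
recoding over the base field was exploited in \cite{MPK}. Our message
space is modelled on \cite{TamoBarg}; a rank-metric version of that
construction appears in \cite{Kadhe}. Pairing up groups that share one
node is due to \cite{Song}. What is new is the lengthening step, and the
resulting use of an extension degree that is independent of the group
size.

Section~\ref{sec:pre} fixes notation and recalls known facts.
Section~\ref{sec:frame} builds the message space and reduces the
construction of optimal codes to a choice of evaluation points.
Sections~\ref{sec:disjoint} and \ref{sec:overlap} make this choice for
disjoint and for overlapping groups, and Section~\ref{sec:end} concludes.

\section{Locality of Linear and Array Codes}\label{sec:pre}

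We write $[n]=\{1,\dots,n\}$ and $z^+=\max\{z,0\}$.

\begin{defn}
An \emph{$[n,k]$ array code} over a field $F$ with sub-packetization
$\ell$ is an $F$-subspace of $(F^\ell)^n$ of dimension $\ell k$. Its
symbols are the $n$ blocks in $F^\ell$, so its alphabet has size
$|F|^\ell$. Distances count symbols. A set $S\subseteq[n]$ is a
\emph{repair group} if $|S|\le N$ and every codeword with at most
$\delta-1$ nonzero symbols in $S$ is zero on $S$.
\end{defn}

The bound \eqref{eq:bound} also holds for array codes \cite{Silberstein},
and optimality has the same meaning for them.

\begin{defn}
A partition of $[n]$ into $\tau$ sets of size at most $N$ is
\emph{admissible} if $\tau\ge h$ and any $h$ of the sets together contain
at least $k+h(\delta-1)$ elements.
\end{defn}

We use the following necessary conditions.

\begin{lem}[{\cite[Lemma 8, Theorems 10 and 11]{Song}}]\label{lem:song}
Let $\mathcal C$ be an optimal linear $(r,\delta)_a$ code over any finite
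field. Then
\begin{itemize}
\item[1)] $t\ge h$;
\item[2)] every partition of $[n]$ into repair groups of $\mathcal C$ is
admissible;
\item[3)] $b\le a$ or $h\le 2a+1$.
\end{itemize}
\end{lem}

Call an odd prime power $q$ \emph{$\mu$-suitable} if $q\equiv1\pmod\mu$
and $q>4n+8N$.

\begin{lem}\label{lem:q}
Let $n\ge N$ and $1\le\mu\le2N$. There is a $\mu$-suitable prime
$q\le n^{C}$, where $C$ is an absolute constant. If $r$ and $\delta$ are
fixed, there is one with $q=O(n)$.
\end{lem}
\begin{IEEEproof}
Let $Q$ be the least multiple of $2\mu$ with $Q\ge4n+8N$, so $Q\le16n$.
Every prime that is $1$ modulo $Q$ is $\mu$-suitable. By Linnik's theorem
\cite[Ch.~18]{IK}, the least such prime is at most $Q^{O(1)}$. The second
claim follows from the prime number theorem in arithmetic progressions.
\end{IEEEproof}

\section{Structure of the Message Space}\label{sec:frame}

Throughout this section, $q$ is an odd prime power and $e,\ell,\mu,\tau$
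are positive integers with
\begin{equation}\label{eq:standing}
\mu\mid q-1,\qquad q>(2\tau+4)\mu,\qquad \Delta:=\ell(\delta-1)<e\mu .
\end{equation}
Let $F=\F_{q^{2e}}$ and
\[
L^\pm=\{\beta\in F;\ \beta^{q^e}=\pm\beta\}.
\]
Then $L^+=\F_{q^e}$, and $F=L^+\oplus L^-$ is a sum of two
$e$-dimensional $\F_q$-spaces. Spans and dimensions of subsets of $F$ are
always taken over $\F_q$.

For each $x\in\F_q^*$, fix $\alpha_x\in L^+$ with
$\alpha_x^{1+q+\dots+q^{e-1}}=x$, and define the $\F_q$-linear map
$D_x(\beta)=\alpha_x\beta^q$ on $F$. Since
$D_x^e(\beta)=x\beta^{q^e}$, the map $D_x^e$ acts on $L^\pm$ as
multiplication by $\pm x$. For a tuple $f=(f_0,\dots,f_{e-1})\in F[X]^e$
with $f_j=\sum_sf_{j,s}X^s$, put
\[
\Lambda^f_x(\beta)=\sum_{j,s}f_{j,s}\,D_x^{es+j}(\beta).
\]
This is $F$-linear in $f$ and $\F_q$-linear in $\beta$, and
\begin{equation}\label{eq:eval}
\Lambda^f_x(\beta)=\sum_{j=0}^{e-1}f_j(\pm x)\,D_x^j(\beta)
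\qquad\text{for }\beta\in L^\pm .
\end{equation}
The degree of $f$ means $\max_j\deg f_j$.

The next lemma is the distance property of linearized Reed--Solomon codes
\cite{LamLeroy,MP}. We include its short proof.

\begin{lem}\label{lem:zeros}
Let $P\subseteq\F_q^*$ satisfy $P\cap(-P)=\emptyset$. If $f\ne0$ has
degree less than $\kappa$, then
\[
\sum_{x\in P}\dim\ker\Lambda^f_x\le e\kappa-1 .
\]
\end{lem}
\begin{IEEEproof}
Consider the ring of skew polynomials $p=\sum_ip_iY^i$ over $F$, with the
rule $Y\gamma=\gamma^qY$. The map $p\mapsto p(D_x)=\sum_ip_iD_x^i$ is a
ring homomorphism to the $\F_q$-linear maps on $F$. We have
$\Lambda_x^f=p(D_x)$ for the nonzero skew polynomial
$p=\sum_{j,s} f_{j,s}Y^{es+j}$, of degree at most $e\kappa-1$. So it
suffices to prove
\[
\sum_{x\in P}\dim\ker p(D_x)\le\deg p
\]
for all $p\ne0$, which we do by induction on $\deg p$.

If all the kernels are zero, as happens when $\deg p=0$, we are done.
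Otherwise let $p(D_{x_0})\beta_0=0$ with $x_0\in P$ and $\beta_0\ne0$, and
put $\gamma=D_{x_0}(\beta_0)/\beta_0$. Right division gives
$p=p'\cdot(Y-\gamma)+\rho$ with $\rho\in F$. Applying both sides to
$\beta_0$ at $D_{x_0}$ shows that $\rho=0$. Hence for every $x\in P$,
\[
\dim\ker p(D_x)\le\dim\ker p'(D_x)+\dim\ker(D_x-\gamma).
\]
A nonzero $\beta\in\ker(D_x-\gamma)$ satisfies
$\alpha_x\beta^{q-1}=\gamma$, so this kernel has dimension at most one.
Taking norms from $F$ to $\F_q$ in the same equation shows that $\gamma$
has norm $x^2$. This applies to $x_0$ as well, so $x^2=x_0^2$ and
$x=x_0$. Thus the last term contributes at most $1$ to the sum over $P$,
and $\deg p'=\deg p-1$.
\end{IEEEproof}

We now choose $P$. By \eqref{eq:standing}, $\F_q^*$ contains at least
$2\tau+4$ different $\mu$th powers, of which at most two are their own
inverses. So there are nonzero $\mu$th powers $y_0,\dots,y_\tau$ such that
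the $2\tau+2$ elements $y_i^{\pm1}$ are distinct. Define
\[
P_i=\{x\in\F_q;\ (1+x)^\mu=y_i(1-x)^\mu\},\qquad
P=\bigcup_{i=0}^\tau P_i .
\]
The map $x\mapsto(1+x)/(1-x)$ is a bijection from $\F_q\setminus\{1\}$ to
$\F_q\setminus\{-1\}$, and $y_i\notin\{0,\pm1\}$. Hence the $P_i$ are
disjoint sets of size $\mu$ that avoid $0$ and $\pm1$. Replacing $x$ by
$-x$ inverts $(1+x)/(1-x)$, so $P\cap(-P)=\emptyset$.

A \emph{point over $x$} is a pair $(x,\beta)\in P\times F$, and $\beta$ is
its \emph{vector}. We say that $f$ \emph{vanishes} at $(x,\beta)$ if
$\Lambda^f_x(\beta)=0$. A set of points is \emph{independent} if, for each
$x$, the vectors of its points over $x$ are linearly independent. By
Lemma~\ref{lem:zeros}, a nonzero $f$ of degree less than $\kappa$ vanishes
on at most $e\kappa-1$ independent points.

Fix an independent set $A\subseteq P_0\times L^+$ of $\Delta$ points,
which is possible because $\Delta<e\mu$. Let $\mathcal G$ be the $F$-space
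of all $g\in F[X]^e$ of degree less than $\mu$ that vanish on $A$. The
\emph{message space} $\mathcal M$ consists of all
\begin{equation}\label{eq:message}
f=\sum_{s=0}^{h-1}(1+X)^{s\mu}(1-X)^{(h-1-s)\mu}\,g_s,
\qquad g_s\in\mathcal G .
\end{equation}

\begin{lem}\label{lem:message}
The following hold.
\begin{itemize}
\item[1)] $\dim_F\mathcal M\ge h(e\mu-\Delta)$. Every $f\in\mathcal M$ has
degree less than $h\mu$ and vanishes on $A$.
\item[2)] Let $i\in[\tau]$ and $\eps\in\{+,-\}$. If $f\in\mathcal M$
vanishes on $e\mu-\Delta$ independent points of $P_i\times L^\eps$, then
it vanishes on all of $P_i\times L^\eps$.
\end{itemize}
\end{lem}
\begin{IEEEproof}
1) We have $\dim_F\mathcal G\ge e\mu-\Delta$. Suppose that the sum in
\eqref{eq:message} is zero and that $s$ is the least index with
$g_s\ne0$. Dividing by $(1+X)^{s\mu}$, and using that $1+X$ and $1-X$ are
coprime, we find that $(1+X)^\mu$ divides every entry of $g_s$. This
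contradicts $\deg g_s<\mu$, and the dimension bound follows. The degree
bound is clear. By \eqref{eq:eval}, multiplying $g_s$ by a polynomial
preserves its zeros in $P_0\times L^+$, so $f$ vanishes on $A$.

2) For $x\in P_i$, the definition of $P_i$ gives
\begin{align*}
f(x)&=(1-x)^{(h-1)\mu}\textstyle\sum_sy_i^{s}g_s(x),\\
f(-x)&=(1+x)^{(h-1)\mu}\textstyle\sum_sy_i^{-s}g_s(-x).
\end{align*}
Put $g=\sum_sy_i^{\eps s}g_s\in\mathcal G$. By \eqref{eq:eval}, $f$ and
$g$ have the same zeros in $P_i\times L^\eps$. Counting also $A$, the
tuple $g$ vanishes on $e\mu$ independent points. Its degree is less than
$\mu$, so $g=0$ by Lemma~\ref{lem:zeros}.
\end{IEEEproof}

It remains to say which evaluations each node stores.

\begin{defn}\label{def:layout}
A \emph{layout} is a family $B_0,B_1,\dots,B_n$ of sets of points, disjoint
from each other and from $A$, such that $A\cup B_0\cup\dots\cup B_n$ is
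independent,
\[
|B_0|=h(e\mu-\Delta)-\ell k,\quad\text{and}\quad |B_j|=\ell\ \ (j\in[n]).
\]
We call $B_1,\dots,B_n$ the \emph{blocks}. For $T\subseteq[n]$, let
$V_x(T)$ be the span of the vectors of the points over $x$ in
$B_0\cup\bigcup_{j\in T}B_j$. A set $S\subseteq[n]$ is \emph{anchored} if,
for some $i\in[\tau]$ and some sign $\eps$, all the blocks $B_j$ with
$j\in S$ lie over $P_i$, and for every $x\in P_i$,
\begin{itemize}
\item[(1)] $L^\eps\subseteq V_x(S)$;
\item[(2)] $V_x(S\setminus E)+L^\eps=V_x(S)$ for all $E\subseteq S$ with
$|E|\le\delta-1$.
\end{itemize}
\end{defn}

Both conditions are automatic at any $x$ with $V_x(S)=L^\eps$. The
following theorem is the basis of both constructions.

\begin{thm}\label{thm:layout}
Let $n\ge k+(h-1)(\delta-1)$. Suppose that there is a layout in which
$[n]$ is covered by anchored sets of size at most $N$. Then there is an
optimal $[n,k]$ array code over $\F_{q^{2e}}$, with sub-packetization
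$\ell$, in which these sets are repair groups.
\end{thm}
\begin{IEEEproof}
By Lemma~\ref{lem:message}, the elements of $\mathcal M$ that vanish on
$B_0$ form an $F$-space of dimension at least $\ell k$. Let $\mathcal M_0$
be a subspace of it of dimension $\ell k$. Encode $f\in\mathcal M_0$ as the
word whose $j$th symbol is
\[
\big(\Lambda^f_x(\beta)\big)_{(x,\beta)\in B_j}\in F^\ell .
\]

\noindent\textbf{Claim 1:} The code has dimension $\ell k$ over $F$, and
its distance is at least the right-hand side of \eqref{eq:bound}.

Let $f\ne0$ give a word with $z$ zero symbols. Then $f$ vanishes on
$\Delta+|B_0|+\ell z$ independent points, so this number is at most
$eh\mu-1$. Substituting the value of $|B_0|$ gives
$\ell z\le\ell k+(h-1)\Delta-1$. Therefore
\[
z\le k+(h-1)(\delta-1)-1<n .
\]
So the encoding is injective, and the distance is as claimed.

\noindent\textbf{Claim 2:} Every anchored set $S$ with $|S|\le N$ is a
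repair group.

Suppose that the word of $f$ is zero on $S\setminus E$, where
$E\subseteq S$ and $|E|\le\delta-1$. Then
$V_x(S\setminus E)\subseteq\ker\Lambda^f_x$ for all $x\in P_i$. Let $m_x$
be the number of points over $x$ in the blocks indexed by $E$, so that
$\sum_xm_x\le\Delta$. The space $V_x(S\setminus E)$ has codimension at
most $m_x$ in $V_x(S)$, and condition (1) gives
\[
\dim\big(V_x(S\setminus E)\cap L^\eps\big)\ge e-m_x .
\]
Summing over $x\in P_i$, we see that $f$ vanishes on at least
$e\mu-\Delta$ independent points of $P_i\times L^\eps$. By
Lemma~\ref{lem:message}, $L^\eps\subseteq\ker\Lambda_x^f$ for all
$x\in P_i$. Condition (2) now gives $V_x(S)\subseteq\ker\Lambda^f_x$, so
the word is zero on $S$.

By Claim 2 the code is an $(r,\delta)_a$ code, and by Claim 1 it attains
\eqref{eq:bound}.
\end{IEEEproof}

\section{Construction of Optimal $(r,\delta)_a$ Codes: Disjoint Groups}
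\label{sec:disjoint}

In this section each group is placed over its own set $P_i$. A group of a
certain base size $M$ uses a basis of $L^+$ over every $x\in P_i$. Smaller
groups are obtained by shortening, and larger groups by the following
generalization of \eqref{eq:idea}.

\begin{lem}\label{lem:lengthen}
Let $0\le c\le e$ and $q\ge2e$. There are $e+c$ linearly independent
vectors in $F$ whose span $W$ contains $L^+$, and any $c$ of which span
$W$ modulo $L^+$.
\end{lem}
\begin{IEEEproof}
Take a basis $\beta_1,\dots,\beta_e$ of $L^+$, independent vectors
$\omega_1,\dots,\omega_c\in L^-$, and distinct elements
$\xi_1,\dots,\xi_e,\eta_1,\dots,\eta_c$ of $\F_q$. The vectors
\[
\omega_l\ \ (l\in[c])\qquad\text{and}\qquad
\beta_j+\sum_{l=1}^c\frac{\omega_l}{\xi_j-\eta_l}\ \ (j\in[e])
\]
form a basis of $W=L^+\oplus\langle\omega_1,\dots,\omega_c\rangle$. Modulo
$L^+$, their coordinates are the rows of an identity matrix and of a
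Cauchy matrix. Every square submatrix of a Cauchy matrix is nonsingular,
so any $c$ of these rows are independent.
\end{IEEEproof}

\begin{thm}\label{thm:general}
Let $S_1,\dots,S_\tau$ be a partition of $[n]$ with $\tau\ge h$ and
$n_i=|S_i|\le N$. Let $M\le N$ be a positive integer with
\begin{equation}\label{eq:M}
hM-\sum_{i=1}^\tau(M-n_i)^+\ge k+h(\delta-1).
\end{equation}
Let $e,\ell$ be positive integers with $\delta-1\le e\le M$ and
$e\mid\ell M$, and put $\mu=\ell M/e$. Let $q$ be an odd prime power with
\begin{equation}\label{eq:qcond}
\mu\mid q-1,\qquad q>(2\tau+4)\mu,\qquad q\ge2e .
\end{equation}
Then there is an optimal $[n,k]$ array code over $\F_{q^{2e}}$ with
sub-packetization $\ell$ and repair groups $S_1,\dots,S_\tau$. If
$\ell\le e$, then \eqref{eq:qcond} holds for every $\mu$-suitable $q$.
\end{thm}
\begin{IEEEproof}
By \eqref{eq:M} and $h\ge2$, we have
$h(M-\delta+1)\ge k>(h-1)r\ge hr/2$. Hence $M>\delta-1$ and $2M>N$. In
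particular $\Delta<\ell M=e\mu$, so \eqref{eq:standing} holds. Also
\begin{equation}\label{eq:nlower}
n\ge\tau M-\sum_i(M-n_i)^+\ge(\tau-h)M+k+h(\delta-1),
\end{equation}
so $n$ is as large as Theorem~\ref{thm:layout} requires. We construct a
layout in two steps.

\emph{Step 1}: For each $i\in[\tau]$, choose the blocks indexed by $S_i$.

Case 1: $n_i\le M$. Over every $x\in P_i$, take the $e$ points given by a
basis of $L^+$. There are $e\mu=\ell M$ points in all. Put $\ell(M-n_i)$
of them in $B_0$, and divide the others into $n_i$ blocks. Then
$V_x(S_i)=L^+$ for all $x\in P_i$, so $S_i$ is anchored.

Case 2: $n_i>M$. Write $\ell(n_i-M)=\sum_{x\in P_i}c_x$ with nonnegative
integers $c_x$ that differ by at most one. Since $n_i<2M$ and $e\le M$,
\[
c_x\le\left\lceil\frac{e(n_i-M)}{M}\right\rceil\le\min\{e,\,n_i-M\}.
\]
Over $x$, take the $e+c_x$ points given by Lemma~\ref{lem:lengthen} with
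$c=c_x$. There are $\ell n_i$ points in all. List them so that points over
the same $x$ are consecutive, and deal them out cyclically to the $n_i$
blocks. Since $e+c_x\le n_i$, no block receives two points over the same
$x$. Condition (1) of Definition~\ref{def:layout} holds with $\eps=+$.
Removing at most $\delta-1\le e$ blocks leaves at least $c_x$ points over
$x$, so condition (2) holds too. Thus $S_i$ is anchored.

\emph{Step 2}: Complete $B_0$. The number of points still needed is
\[
s=\ell\Big(h(M-\delta+1)-k-\sum_i(M-n_i)^+\Big).
\]
By \eqref{eq:M} and $M\le N$, we have $0\le s\le\ell a<\ell r$. Hence
$\Delta+s<\ell N<2\ell M=2e\mu$. Since $\dim F=2e$ and $|P_0|=\mu$, we can
extend $A$ to an independent set by $s$ further points over $P_0$. Put
these in $B_0$.

We now have a layout, and Theorem~\ref{thm:layout} gives the code.

For the last assertion, let $\ell\le e$, so that $\mu\le M$. Since
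$k+h(\delta-1)>(h-1)N$, inequality \eqref{eq:nlower} gives
$n>(\tau-1)M$. Therefore $(2\tau+4)\mu<2n+6N$, and also $2e\le2N$.
\end{IEEEproof}

{\it Example:} Let $\delta=2$, $r=20$, $k=190$ and $n=405$. Then
$h=a=10$, $t=20$ and $b=15>a$. Use fifteen groups of size $20$ and five of
size $21$, with $M=\mu=20$ and $e=\ell=1$. The prime $q=881$ satisfies
\eqref{eq:qcond}, and $B_0$ is empty. A message is a single polynomial
$f$. A group of size $20$ stores $f(x)$ for $x\in P_i$. A group of size
$21$ does the same, with one of these values replaced by two symbols as in
\eqref{eq:idea}. The result is an optimal $[405,190,207]$ linear code over
a field with $881^2<2^{20}$ elements. For these parameters the field size
in \cite{Song} exceeds $2^{390}$, and that in \cite{MPK} exceeds $2^{90}$.

\vskip 5pt
In the rest of this section we draw two consequences. The first replaces
the field size in \cite[Theorem~14]{Song}.

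\begin{thm}\label{thm:disjoint}
Let $S_1,\dots,S_\tau$ be an admissible partition of $[n]$, for instance a
partition into repair groups of an optimal linear code over some field.
Let $M$ be the $h$th smallest of the sizes $|S_i|$, and let $q$ be
$M$-suitable. Then there is an optimal $[n,k]$ array code over
$\F_{q^{2(\delta-1)}}$ with sub-packetization $\delta-1$ and repair groups
$S_1,\dots,S_\tau$. For $\delta=2$ it is a linear code over $\F_{q^2}$.
\end{thm}
\begin{IEEEproof}
The instance mentioned is admissible by Lemma~\ref{lem:song}. For our
choice of $M$, the left-hand side of \eqref{eq:M} is the sum of the $h$
smallest sizes, so \eqref{eq:M} holds. This also gives $M>\delta-1$. Apply
Theorem~\ref{thm:general} with $e=\ell=\delta-1$ and $\mu=M$.
\end{IEEEproof}

The second consequence is stated in terms of $n,k,r,\delta$ alone.

\begin{thm}\label{thm:par}
Let $t\ge h$, and let $c\ge0$ be an integer with
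\begin{equation}\label{eq:c}
hc\le a\qquad\text{and}\qquad b\le a+(t-h)c .
\end{equation}
Let $q$ be $(N-c)$-suitable. Then over $\F_{q^{2(\delta-1)}}$ there is
\begin{itemize}
\item[1)] an optimal $[n,k]$ array code with sub-packetization $\delta-1$;
\item[2)] an optimal $[n,k]$ linear code, provided that $\delta-1$ divides
$r-c$.
\end{itemize}
In particular, 1) applies whenever $b\le t$ and $h\le a$, and 2) applies
whenever $b\le t$ and $h(\delta-1)\le a$.
\end{thm}
\begin{IEEEproof}
By \eqref{eq:c}, we can write $b=b_1+\dots+b_t$ with integers
$0\le b_1\le a-(h-1)c$ and $0\le b_i\le c$ for $i\ge2$. Partition $[n]$
into sets of sizes $n_i=N-b_i$, and put $M=N-c$. Then
$\sum_i(M-n_i)^+\le a-hc$. So the left-hand side of \eqref{eq:M} is at
least $hN-a=k+h(\delta-1)$. Apply Theorem~\ref{thm:general} with
$e=\delta-1$. For 1) take $\ell=\delta-1$. For 2) take $\ell=1$, which is
allowed because $M=r-c+\delta-1$ is then a multiple of $e$.

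If $b\le t$, then every $c$ with $1\le c\le a/h$ satisfies \eqref{eq:c},
since $a+(t-h)c\ge tc\ge b$. When $h\le a$, take $c=1$. When
$h(\delta-1)\le a$, take the $c\in[\delta-1]$ that is congruent to $r$
modulo $\delta-1$.
\end{IEEEproof}

\begin{rem}\label{rem:nec}
Condition \eqref{eq:c} with $c=\lfloor a/h\rfloor$ is also necessary for an
optimal linear code with disjoint groups. Indeed, an admissible partition
has $\tau\ge t$ parts, and any $h$ of the numbers $N-|S_i|$ sum to at most
$a$. The $h$th largest of them is therefore at most $c$. Summing all of
them gives $b+(\tau-t)N\le a+(\tau-h)c$, and hence $b\le a+(t-h)c$ because
$c<N$.
\end{rem}

\section{Construction of Optimal $(r,\delta)_a$ Codes: Overlapping Groups}
\label{sec:overlap}

When $b>a$ and $h>a$, Remark~\ref{rem:nec} shows that an optimal linear
code cannot have disjoint groups. Following \cite[Theorem~27]{Song}, we
now let $b$ pairs of groups share one node each. The two groups of a pair
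lie over the same set $P_i$, one anchored with $L^+$ and the other with
$L^-$. The base size is in effect $N-\frac12$. Each group owns half of the
shared node, and is lengthened by the other half.

\begin{thm}\label{thm:overlap}
Suppose that $t\ge h$, $2b\le t$ and $h\le2a$. Let $q$ be an odd prime
power with
\[
q\equiv1\pmod{2N-1},\qquad q>(2t-2b+4)(2N-1);
\]
every $(2N-1)$-suitable $q$ has these properties. Then there is an optimal
$[n,k]$ array code over $\F_{q^{2(\delta-1)}}$ with sub-packetization
$2(\delta-1)$.
\end{thm}
\begin{IEEEproof}
The assertion on suitable $q$ follows from $(t-b)N\le n$. Put
\[
e=\delta-1,\qquad\ell=2e,\qquad\mu=2N-1,\qquad\tau=t-b .
\]
Then $\Delta=2e^2$ and $e\mu-\Delta=e(2r-1)>0$, so \eqref{eq:standing}
holds. Moreover,
\[
n=tN-b\ge t(N-\tfrac12)\ge h(N-\tfrac12)\ge k+h(\delta-1),
\]
where the last step uses $h\le2a$. For each sign $\eps$, fix a basis
$\beta^\eps_1,\dots,\beta^\eps_e$ of $L^\eps$, and let $\bar\eps$ denote
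the opposite sign.

\emph{Step 1}: Construct a pair of groups over each $P_i$, $i\in[\tau]$.

Choose disjoint $e$-subsets $Q^+,Q^-$ of $P_i$. The \emph{shared block}
consists of the $2e=\ell$ points
\[
(x,\beta_1^-)\ \ (x\in Q^+)\qquad\text{and}\qquad
(x,\beta_1^+)\ \ (x\in Q^-).
\]
The \emph{private points of sign $\eps$} over $x\in P_i$ have the vectors
\[
\begin{array}{lll}
\beta_l^\eps+\beta_1^{\bar\eps}, & 1\le l\le e, & \text{if }x\in Q^\eps,\\
\beta_l^\eps, & 2\le l\le e, & \text{if }x\in Q^{\bar\eps},\\
\beta_l^\eps, & 1\le l\le e, & \text{otherwise.}
\end{array}
\]
Over each $x$, the shared and private vectors together form a basis of
$F$. So all these points are independent.

There are $e\mu-e=\ell(N-1)$ private points of sign $\eps$. List them so
that points over the same $x$ are consecutive, and deal them out cyclically
to $N-1$ blocks. Since $e\le N-1$, no block receives two points over the
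same $x$. Let $S_i^\eps$ index these $N-1$ blocks and the shared block, so
that $|S_i^\eps|=N$.

We check that $S_i^\eps$ is anchored; Step 3 will put no point of $B_0$
over $P_i$. If $x\notin Q^\eps$, then $V_x(S_i^\eps)=L^\eps$. If
$x\in Q^\eps$, then
\[
V_x(S_i^\eps)=L^\eps\oplus\langle\beta_1^{\bar\eps}\rangle .
\]
In this case the group has $e+1$ points over $x$, lying in $e+1$ different
blocks, and each of their vectors is congruent to $\beta_1^{\bar\eps}$
modulo $L^\eps$. At least one remains after $\delta-1=e$ blocks are
removed. Thus both conditions of Definition~\ref{def:layout} hold.

\emph{Step 2}: Adjust the length. For $i\le b$, keep both groups. For
$b<i\le\tau$, keep only $S_i^+$, discarding the private blocks of sign
$-$. The number of blocks kept is $b(2N-1)+(t-2b)N=n$.

\emph{Step 3}: Choose $B_0$. Its required size is
\[
he(2r-1)-2ek=e(2a-h)\ge0 .
\]
Since $\Delta+e(2a-h)<2eN\le2e\mu$, we can extend $A$ to an independent
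set by this many points over $P_0$. Let $B_0$ consist of them.

This is a layout in which $[n]$ is covered by anchored sets of size $N$,
so Theorem~\ref{thm:layout} completes the proof.
\end{IEEEproof}

{\it Example:} Let $\delta=2$, $r=20$, $k=390$ and $n=825$. Then $h=20$,
$a=10$, $t=40$ and $b=15$, so no optimal linear code has disjoint groups.
Theorem~\ref{thm:overlap} applies with the prime $q=2297$. It gives an
optimal code of distance $417$ in which each node stores two elements of
$\F_{q^2}$, fewer than $45$ bits in all.

\vskip 5pt
Combining the two constructions gives our result for long codes.

\begin{thm}\label{thm:long}
Let $n\ge2N^2$ and $h\ne2a+1$. If an optimal linear $(r,\delta)_a$ code of
length $n$ and dimension $k$ exists over some field, then there is an
optimal $[n,k]$ array code with sub-packetization at most $2(\delta-1)$
over an alphabet of size $n^{O(\delta^2)}$. The implied constant is
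absolute. For fixed $r$ and $\delta$, the alphabet size is
$O(n^{4(\delta-1)^2})$.
\end{thm}
\begin{IEEEproof}
We have $t\ge2N>2b$. By Lemma~\ref{lem:song}, $t\ge h$, and either
$b\le a$ or $h\le2a$. In the first case apply Theorem~\ref{thm:par} with
$c=0$, and in the second apply Theorem~\ref{thm:overlap}. The alphabet has
size at most $q^{4(\delta-1)^2}$, and Lemma~\ref{lem:q} bounds $q$.
\end{IEEEproof}

\section{Conclusions}\label{sec:end}

We have constructed optimal $(r,\delta)_a$ codes in the range $b>a$, which
shortened Tamo--Barg codes do not reach, over alphabets whose exponent is
independent of $r$ and $k$. For $\delta=2$, quadratic field size (for
fixed $r$) or polynomial field size (in general) is now available for
every feasible family of disjoint groups. The constructions are
deterministic and use only linear algebra over the code's field.

Table~I compares the alphabet sizes for fixed $r$ and $\delta$. The field
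size in \cite{Song} is $\binom{n}{k-1}$ in every row. The gain over
\cite{MPK} occurs when $r$ is large compared with $\delta^2$, or with
$\delta$ in the second row.

\begin{table}[ht]
\caption{Alphabet sizes of optimal $(r,\delta)_a$ codes}
\centering
\footnotesize
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|l|c|c|c|}
\hline
Parameters & From \cite{MPK} & This paper & $\ell$\\
\hline
disjoint groups, $\delta=2$ & $O(n^r)$ & $O(n^2)$ & $1$\\
\hline
$b\le t$, $h(\delta-1)\le a$ & $O(n^r)$ & $O(n^{2(\delta-1)})$ & $1$\\
\hline
disjoint groups & $O(n^r)$ & $O(n^{2(\delta-1)^2})$ & $\delta-1$\\
\hline
$2b\le t$, $h\le2a$ & $O(n^{2r-1})$ & $O(n^{4(\delta-1)^2})$ &
$2(\delta-1)$\\
\hline
\end{tabular}
\end{table}

Several cases with $b>a$ remain open. We obtain no optimal code for
$h=2a+1$, nor for short codes that satisfy neither \eqref{eq:c} nor
\eqref{eq:new2}; the latter include $h=a+1$ with $b<t<2b$. Our codes for
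$a<h\le2a$ are array codes, and we do not know whether linear codes over
fields of polynomial size exist there. Our exponents grow with $\delta$.
Finally, we use particular fields of odd order, whereas \cite{Song} allows
every sufficiently large field, and we do not know whether quadratic field
size is necessary when $\delta=2$.

\end{document}
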